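\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\gr}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\|#1\|}

\title{\bf On a two-phase Serrin-type problem\\ and its solution by a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cavallina and Yachimura proved that, except for finitely many values of the conductivity, the outer two-phase Serrin problem is uniquely solvable near concentric balls. We give a short proof of their theorem that uses no shape calculus. Subtracting a paraboloid turns the two boundary conditions into an explicit formula for the free boundary and a Robin condition with a quadratic right-hand side. The contraction principle then applies. The interface is never parametrized, so the core may be a measurable set.
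\end{abstract}

\section{Introduction and main results}\label{introduction}

Let $\Om\subset\RR^N$ ($N\ge2$) be a bounded domain of class $\cC^{2,\al}$, $0<\al<1$, with outward unit normal $n$, and let the \emph{core} $D$ be a measurable set with $\ol D\subset\Om$. Given $\sg_c>0$, put $\sg=\sg_c$ in $D$ and $\sg=1$ elsewhere. We call the pair $(D,\Om)$ a \emph{solution} if, for some constant $c$, there is $u\in H^1(\Om)$ with
\begin{equation}\label{odp}
\begin{cases}
-\dv(\sg\gr u)=1 &\text{in }\Om,\\
u=0 &\text{on }\pa\Om,\\
\pa_n u=c &\text{on }\pa\Om.
\end{cases}
\end{equation}
The equation is understood weakly, and the divergence theorem forces $c=-|\Om|/|\pa\Om|$. We are concerned with the following question from \cite{CY}.

\begin{problem}[Outer problem]
Given a core $D$, find a domain $\Om$ of prescribed volume for which $(D,\Om)$ is a solution.
\end{problem}

Without a core, Serrin's theorem \cite{Se} says that $\Om$ must be a ball. With a core, concentric balls are solutions, but there are others. Cavallina, Magnanini and Sakaguchi \cite{CMS} constructed them by prescribing $\Om$ and solving for $D$. Cavallina and Yachimura \cite{CY} solved the outer problem near the concentric balls $B_R\subset B_1$, $0<R<1$, under the assumption that $\sg_c$ does not belong to
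\begin{equation*}
\Sigma=\{s(k): k=1,2,\dots\}\cap(0,\infty),
\end{equation*}
where
\begin{equation}\label{sk}
s(k)=\frac{k(N+k-1)-(N+k-2)(k-1)R^{2-N-2k}}{k(N+k-1)+k(k-1)R^{2-N-2k}}.
\end{equation}
Since $s(k)\le1$ and $s(k)\to-1$, the set $\Sigma$ is a finite subset of $(0,1]$. Bifurcation at these values is studied in \cite{CY2}.

Our aim is to give a simpler proof of the theorem of \cite{CY}. Write $B=B_1$ and $S=\pa B$. For small $g\in\cC^{2,\al}(S)$, whose norm we denote by $\norm g$, set
\[
\Om_g=\{r\theta:\ \theta\in S,\ 0\le r<1+g(\theta)\}.
\]

\begin{theorem}\label{mainthm}
Let $0<R<\rho<1$ and $\sg_c\in(0,\infty)\setminus\Sigma$. There are $\ve,\eta,C>0$ with the following property. For every measurable $D\subset B_\rho$ with $|D\triangle B_R|<\ve$, there is exactly one $g\in\cC^{2,\al}(S)$ with $\norm g\le\eta$ such that $(D,\Om_g)$ is a solution and $|\Om_g|=|B|$. It satisfies
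\[
\norm g\le C\,|D\triangle B_R|^{1/2}.
\]
The same is true if the constraint $|\Om_g|=|B|$ is replaced by $\int_S g=0$.
\end{theorem}

Every small $\cC^{2,\al}$ perturbation of $B_R$ is an admissible core. Hence Theorem \ref{mainthm} contains \cite[Theorem 1.1]{CY}, its precise form with local uniqueness among functions of mean zero \cite[Theorem 3.6]{CY}, and the version with prescribed volume \cite[Remark 3.7]{CY}.

The proof in \cite{CY} applies the implicit function theorem to $\pa_n u$, regarded as a function of both boundaries. It needs the differentiability of this map, which rests on Schauder theory for discontinuous coefficients \cite{Cthesis}. It also needs the shape derivative of $u$ and its expansion in spherical harmonics \cite{Cstab}, the inversion of the resulting multiplier between H\"older spaces, and a rescaling to correct the volume. The closest later proofs are Cavallina's. In \cite{Csap} he allows Lipschitz deformations of the core. In \cite{Cfam} he treats general nondegenerate solutions and inverts the linearization by means of an auxiliary Robin problem. Both proofs still deform the two boundaries, show that $u$ depends differentiably on the deformation, and compute its shape derivative.

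The present proof bypasses these steps. Put $c=-a/N$ and, near $\pa\Om$, write $-Nu=\frac12(|x|^2-a^2)+h$. The two boundary conditions in \eqref{odp} are then \emph{exactly} equivalent to
\begin{equation}\label{idea}
|x|^2=a^2-2h,\qquad x\cdot\gr h-h=-\tfrac12|x-an|^2\qquad\text{on }\pa\Om.
\end{equation}
The first equation gives the free boundary in terms of $h$. The second is a Robin condition whose right-hand side is the square of a small quantity, so there is no linearization to compute. The core enters only through a linear problem in $H^1$, and the volume is adjusted through the number $a$.

Several ingredients are known. The comparison with a paraboloid is standard for Serrin's problem \cite{MP}, and the second equation in \eqref{idea} is a way of writing the boundary value of Weinberger's $P$-function \cite{We}. Robin conditions that are insensitive, to first order, to the position of a free boundary go back to Garabedian \cite{Ga}; see also \cite{Ti,HO}. Other overdetermined problems are reduced to a single unknown function on a fixed domain in \cite{FMW,DPMW}. Our function space, which asks for H\"older regularity only near the outer boundary, is of the kind used in \cite{Csap,Cfam}.

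Section \ref{prelim} deals with the linear Robin problem, and Section \ref{proof} contains the proof of Theorem \ref{mainthm}. Section \ref{remarks} relates the result to two questions raised in \cite{CY}.

\section{Preliminaries on a linear Robin problem}\label{prelim}

From now on $\sg_c\notin\Sigma$, all cores are measurable subsets of $B_\rho$, and $\sg_0$ is the conductivity for the core $B_R$. Fix $\rho<\rho_1<\rho_2<1$ and let $A=\{\rho_1<|x|<1\}$. We use the Banach spaces
\[
\cX=\{w\in H^1(B):\ w|_{A}\in\cC^{2,\al}(\ol A)\},\qquad
\cZ=\cC^{0,\al}(\ol B)\times\cC^{1,\al}(S).
\]
On $\cX$ and on product spaces we take the sum of the two norms. Constants never depend on $D$.

\subsection{Regularity}

The only regularity results we quote are two classical facts about the Laplacian (see \cite{ADN}, \cite[Chapters 6 and 8]{GT} and \cite[Chapter 3]{Tr}). Neither involves the core.

\begin{enumerate}
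\item[(R1)] Let $\Om\supset\ol B_\rho$ be a bounded $\cC^{2,\al}$ domain. If $u\in H_0^1(\Om)$ satisfies $-\Delta u=1$ in $\Om\setminus\ol B_\rho$, then $u$ is of class $\cC^{2,\al}$ on compact subsets of $\ol\Om\setminus\ol B_\rho$.
\item[(R2)] Let $(F,\psi)\in\cZ$. If $w\in H^1(B)$ is a weak solution of $\Delta w=F$ in $B\setminus\ol B_\rho$ with $\pa_rw-w=\psi$ on $S$, then $w\in\cX$ and
$\norm w_\cX\le C\big(\norm w_{H^1(B)}+\norm{(F,\psi)}_\cZ\big)$.
\end{enumerate}

\subsection{Solvability}

Let $(F,\psi)\in\cZ$, and let $E\in L^2(B,\RR^N)$ vanish outside $B_\rho$. We consider
\begin{equation}\label{robin}
\dv(\sg\gr w)=\dv E+F\quad\text{in }B,\qquad \pa_rw-w=\psi\quad\text{on }S.
\end{equation}
In weak form this means that, for all $\varphi\in H^1(B)$,
\begin{equation}\label{weak}
b_D(w,\varphi):=\int_B\sg\gr w\cdot\gr\varphi-\int_Sw\varphi
=\int_B(E\cdot\gr\varphi-F\varphi)+\int_S\psi\varphi.
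\end{equation}
The assumption $\sg_c\notin\Sigma$ enters only through the next lemma.

\begin{lemma}\label{kernel}
If $w\in H^1(B)$ and $b_{B_R}(w,\varphi)=0$ for all $\varphi\in H^1(B)$, then $w=0$.
\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $k\ge0$ and put $y(r)=\int_Sw(r\theta)Y(\theta)\,d\theta$. This function is continuous on $(0,1]$, and it suffices to show that it vanishes. Testing with $\zeta(r)Y(\theta)$, where $\zeta$ is smooth and vanishes near $0$, gives
\begin{gather*}
r^2y''+(N-1)ry'=k(N+k-2)y\quad\text{for }r\ne R,\\
y'(R^+)=\sg_c\,y'(R^-),\qquad y'(1)=y(1).
\end{gather*}
As $w$ is harmonic in $B_R$, the function $y$ is bounded near $0$. Hence $y=y(R)(r/R)^k$ on $(0,R]$, and
\begin{equation}\label{matching}
R\,y'(R^+)=\sg_c\,k\,y(R).
\end{equation}
If $k=0$, then $r^{N-1}y'$ is constant on $(R,1)$, and this constant is zero by \eqref{matching}. So $y$ is constant, and $y(1)=y'(1)=0$. If $k\ge1$, the condition at $r=1$ shows that on $[R,1]$ we have $y=\gamma z$, where $\gamma\in\RR$ and
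\[
z(r)=(N+k-1)r^k+(k-1)r^{2-N-k}>0.
\]
Formula \eqref{sk} says precisely that $Rz'(R)=s(k)\,k\,z(R)$. Thus \eqref{matching} becomes $\gamma\,(s(k)-\sg_c)=0$. Therefore $\gamma=0$ and $y\equiv0$.
\end{proof}

\begin{lemma}\label{linear}
There are $\ve_0,K>0$ such that, if $|D\triangle B_R|<\ve_0$, then \eqref{robin} has a unique solution $w=G_D(E,F,\psi)\in\cX$. The map $G_D$ is linear, and
\begin{equation}\label{estimate}
\norm w_\cX\le K\big(\norm E_{L^2}+\norm{(F,\psi)}_\cZ\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_D$ be the bounded self-adjoint operator on $H^1(B)$ that represents $b_D$. We claim that $\norm w_{H^1}\le C\norm{L_Dw}_{H^1}$ whenever $|D\triangle B_R|$ is small enough.

Otherwise there are cores $D_j$, with conductivities $\sg_j$, and functions $w_j$ such that
\[
|D_j\triangle B_R|\to0,\qquad \norm{w_j}_{H^1}=1,\qquad \norm{L_{D_j}w_j}_{H^1}\to0.
\]
Along a subsequence, $w_j\to w$ weakly in $H^1(B)$ and strongly in $L^2(B)$ and $L^2(S)$. For each $\varphi\in H^1(B)$ we have $\sg_j\gr\varphi\to\sg_0\gr\varphi$ in $L^2$, so $b_{B_R}(w,\varphi)=\lim b_{D_j}(w_j,\varphi)=0$. Lemma \ref{kernel} gives $w=0$. But then
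\[
\min\{1,\sg_c\}\int_B|\gr w_j|^2\le b_{D_j}(w_j,w_j)+\int_Sw_j^2\to0,
\]
which contradicts $\norm{w_j}_{H^1}=1$ and proves the claim.

A self-adjoint operator satisfying such an inequality is invertible. Hence \eqref{weak} has a unique solution in $H^1(B)$, whose $H^1$ norm is bounded as in \eqref{estimate}. Since $\sg=1$ and $E=0$ outside $B_\rho$, (R2) completes the proof.
\end{proof}

\section{Local existence and uniqueness for the outer problem}\label{proof}

\subsection{Reduction to the unit ball}

Let $q$ be the radial Lipschitz function on $\RR^N$ with $\sg_0\gr q=x$ and $q=|x|^2/2$ for $|x|\ge R$. From now on
\[
E=(\sg_0-\sg)\gr q .
\]
This field is bounded and vanishes outside $D\triangle B_R\subset B_\rho$, so
\begin{equation}\label{E small}
\norm E_{L^2}\le C\,|D\triangle B_R|^{1/2}.
\end{equation}

Fix a smooth function $\chi$ on $[0,1]$ with $\chi=0$ on $[0,\rho_2]$ and $\chi=1$ near $1$. For small $g$, the map
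\[
\Phi_g(r\theta)=\big(1+\chi(r)g(\theta)\big)\,r\theta
\]
is a $\cC^{2,\al}$ diffeomorphism of $\ol B$ onto $\ol{\Om_g}$, equal to the identity on $B_{\rho_2}$. It pulls the Laplacian back to $\Delta-P_g$, where
\begin{equation}\label{P}
P_gw=\Delta w-\sum_{i,j,l}M_{ji}\,\pa_j(M_{li}\,\pa_lw)\quad\text{in }A,\qquad M=(D\Phi_g)^{-1}.
\end{equation}
For $w\in\cX$, the function $P_gw$ vanishes in $A\cap B_{\rho_2}$, and we extend it by zero to an element of $\cC^{0,\al}(\ol B)$. Finally, for $a\in\RR$, we define on $S$
\begin{equation}\label{psi}
\psi(g,a)=-\tfrac12\big|(1+g)\theta-a\,n_g\big|^2,\qquad
n_g=\frac{(1+g)\theta-\gr_\tau g}{\sqrt{(1+g)^2+|\gr_\tau g|^2}}.
\end{equation}
Here $\gr_\tau$ is the gradient on $S$, so $n_g(\theta)$ is the outward unit normal to $\Om_g$ at $\Phi_g(\theta)$.

\begin{proposition}\label{reduction}
Let $g$ be small and $a\in\RR$. Then $(D,\Om_g)$ is a solution with $c=-a/N$ if and only if some $w\in\cX$ satisfies
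\begin{alignat}{2}
\dv(\sg\gr w)&=\dv E+P_gw\quad&&\text{in }B,\label{eq1}\\
\pa_rw-w&=\psi(g,a)&&\text{on }S,\label{eq2}\\
(1+g)^2&=a^2-2w&&\text{on }S.\label{eq3}
\end{alignat}
\end{proposition}

\begin{proof}
We relate a function $u$ on $\Om_g$ to a function $w$ on $B$ by
\[
-Nu=q-\frac{a^2}{2}+h,\qquad w=h\circ\Phi_g.
\]
By (R1), a solution $u$ of \eqref{odp} gives $w\in\cX$. So we may assume $w\in\cX$ in both directions.

Since $\dv(\sg_0\gr q)=N$, the equation for $u$ is equivalent to $\dv(\sg\gr h)=\dv E$ in $\Om_g$. This is in turn equivalent to \eqref{eq1}, as one checks on the open cover $B=B_{\rho_2}\cup A$. On $B_{\rho_2}$ we have $w=h$ and $P_gw=0$. On $A$, both equations say that $h$ is harmonic in $\Phi_g(A)$.

The condition $u=0$ on $\pa\Om_g$ means that $|x|^2=a^2-2h$ there, which is \eqref{eq3}. Suppose that it holds. On $\pa\Om_g$ we then have $\gr h=-N(\pa_nu)\,n-x$, and so
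\begin{align*}
x\cdot\gr h-h&=-N(\pa_nu)\,x\cdot n-\tfrac12\big(|x|^2+a^2\big)\\
&=-(N\pa_nu+a)\,x\cdot n-\tfrac12|x-an|^2 .
\end{align*}
At $x=\Phi_g(\theta)$, the left-hand side equals $(\pa_rw-w)(\theta)$, because $\chi=1$ near $1$. As $x\cdot n>0$, equation \eqref{eq2} holds if and only if $\pa_nu=-a/N$.
\end{proof}

\subsection{The nonlinear term}

We use \eqref{eq3} to eliminate $g$. For $(w,a)$ near $(0,1)$ in $\cX\times\RR$, set
\[
g(w,a)=\sqrt{a^2-2w|_S}-1,\qquad
Q(w,a)=\big(P_{g(w,a)}w,\ \psi(g(w,a),a)\big)\in\cZ.
\]
Neither map depends on $D$. The system \eqref{eq1}--\eqref{eq3} becomes the single equation
\begin{equation}\label{fixed}
w=T_a(w):=G_D\big(E,Q(w,a)\big).
\end{equation}

\begin{lemma}\label{quadratic}
The maps $g(\cdot,\cdot)$ and $Q$ are smooth near $(0,1)$, with $Q(0,a)=0$ and $Q'(0,1)=0$. Moreover, for all small $g$, all $a$ near $1$ and all $w\in\cX$,
\begin{equation}\label{quad}
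\norm{P_gw}_{\cC^{0,\al}}\le C\norm g\,\norm w_\cX,\qquad
\norm{\psi(g,a)}_{\cC^{1,\al}}\le C\big(\norm g+|a-1|\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $g(w,a)$, $P_gw$ and $\psi(g,a)$ involve only bounded affine maps, products, and inverses and square roots near the identity. These operations are smooth, because H\"older spaces are Banach algebras. In $\cC^{1,\al}$ we have $M-I=O(\norm g)$ and $(1+g)\theta-an_g=O(\norm g+|a-1|)$, which gives \eqref{quad}. Since $g(0,1)=0$, it follows that $Q$ vanishes to second order at $(0,1)$. Finally, $w=0$ gives $g=a-1$ and $n_g=\theta$, whence $Q(0,a)=0$.
\end{proof}

\subsection{Applying the contraction principle}

We first find all solutions near $B$, whatever their volume.

\begin{theorem}\label{family}
There are $\delta,\eta,\ve,C_0>0$ with the following property. If $|D\triangle B_R|<\ve$, then there are functions $g_a\in\cC^{2,\al}(S)$, $a\in[1-\delta,1+\delta]$, such that:
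\begin{enumerate}[(i)]
\item $(D,\Om_{g_a})$ is a solution with $c=-a/N$, and $\norm{g_a-(a-1)}\le C_0|D\triangle B_R|^{1/2}$;
\item $a\mapsto g_a$ is continuous, and $g_b<g_a$ on $S$ whenever $b<a$;
\item if $\norm g\le\eta$ and $(D,\Om_g)$ is a solution, then $g=g_a$ for some $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{quadratic} we can choose $\delta\in(0,1/2)$ such that, on the convex set
\[
\{(w,a):\ \norm w_\cX\le\delta,\ |a-1|\le\delta\},
\]
we have $K\norm{Q'}\le1/4$, and $g(\cdot,\cdot)$ is Lipschitz with values small enough for Proposition \ref{reduction}. By \eqref{E small} we can then choose $\ve\le\ve_0$ such that $K\norm E_{L^2}\le\delta/2$. On this set, \eqref{estimate} and $Q(0,a)=0$ give
\begin{align}
\norm{T_a(w)}_\cX&\le K\norm E_{L^2}+\tfrac14\norm w_\cX,\label{into}\\
\norm{T_a(w)-T_b(v)}_\cX&\le\tfrac14\big(\norm{w-v}_\cX+|a-b|\big).\label{lip}
\end{align}
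Thus $T_a$ is a contraction of the ball $\{\norm w_\cX\le\delta\}$ into itself. Let $w_a$ be its unique fixed point there, and put $g_a=g(w_a,a)$.

(i) Proposition \ref{reduction} shows that $(D,\Om_{g_a})$ is a solution with $c=-a/N$. By \eqref{into}, $\norm{w_a}_\cX\le\frac43K\norm E_{L^2}$. The estimate now follows from \eqref{E small} and $g(0,a)=a-1$.

(ii) By \eqref{lip}, $\norm{w_a-w_b}_\cX\le\frac13|a-b|$. This gives continuity and, for $b<a$,
\[
(1+g_a)^2-(1+g_b)^2=a^2-b^2-2(w_a-w_b)\ge(a-b)\big(a+b-\tfrac23\big)>0\quad\text{on }S.
\]

(iii) Let $(D,\Om_g)$ be a solution with $\norm g\le\eta$. Its constant is $c=-a/N$, where $a=N|\Om_g|/|\pa\Om_g|$ tends to $1$ as $g\to0$. Let $w\in\cX$ be given by Proposition \ref{reduction}. If $\eta$ is small enough, independently of $D$, then $|a-1|\le\delta$, and \eqref{estimate} and \eqref{quad} yield
\[
\norm w_\cX\le\frac\delta2+KC\norm g\,\norm w_\cX+KC\big(\norm g+|a-1|\big)^2
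\le\frac\delta2+\frac14\norm w_\cX+\frac\delta4 .
\]
Hence $\norm w_\cX\le\delta$. By \eqref{eq3} we have $g=g(w,a)$, so $w$ solves \eqref{fixed}. Therefore $w=w_a$ and $g=g_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Decrease $\ve$ so that $C_0\sqrt\ve\le\min\{\delta,\eta/2\}$. By (i), $g_{1-\delta}<0<g_{1+\delta}$ on $S$. By (ii), both $|\Om_{g_a}|$ and $\int_Sg_a$ are continuous and strictly increasing in $a$. So each of the constraints $|\Om_{g_a}|=|B|$ and $\int_Sg_a=0$ holds for exactly one $a$. In either case $g_a$ vanishes somewhere on $S$, and (i) gives $|a-1|\le C_0|D\triangle B_R|^{1/2}$. Using (i) once more,
\[
\norm{g_a}\le2C_0|D\triangle B_R|^{1/2}\le\eta.
\]
Uniqueness follows from (iii).
\end{proof}

\section{Some remarks on open problems}\label{remarks}

Conjecture 7.6 of \cite{CY} predicts that solutions with a common core are ordered by inclusion according to their volume. Parts (ii) and (iii) of Theorem \ref{family} confirm this for the cores considered here and the domains $\Om_g$ with $\norm g\le\eta$. The argument is local. It does not settle that conjecture in general, nor the question of global existence and uniqueness \cite[Problem 7.3]{CY}.

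\end{document}
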